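\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\Sgn}{Sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}^{N-1}}
\newcommand{\pa}{\partial}

\begin{document}

\title{On the coherence of facets for the total variation flow
with a dynamic boundary condition: short proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Giga, Nakayashiki, Rybka and
Shirakawa on the total variation flow with a dynamic boundary condition. The
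description of the subdifferential follows from one use of the Hahn--Banach
theorem. The curvature criterion for the coherence of facets follows from one
first variation and a sign argument along a boundary curve. We obtain it
pointwise, and directly with the optimal threshold.
\end{abstract}

\section{Introduction}

This note concerns the system formally given by
\begin{equation}\label{eq1}
\begin{array}{ll}
u_t=\di z,\quad z=\nabla u/|\nabla u| & \hbox{in }\Omega\times(0,T);\\[1ex]
\tau v_t=-z\cdot\nu & \hbox{on }\Gamma\times(0,T);\\[1ex]
z\cdot\nu=0 & \hbox{on }(\pa\Omega\setminus\Gamma)\times(0,T);\\[1ex]
(u,v)=(u_0,v_0) & \hbox{at }t=0.
\end{array}
\end{equation}
The domain $\Omega\subset\bR^N$ is bounded, $\nu$ is its outer normal, $\Gamma$
is a part of $\pa\Omega$ and $\tau>0$. The unknown $v$ is the boundary value of
$u$, but only in a relaxed sense. Since $|z|\le1$, the speed of $v$ never exceeds
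$1/\tau$, so a flat part of $u$, called a facet, may leave the boundary layer
behind.

Giga, Nakayashiki, Rybka and Shirakawa \cite{GNRS} realized \eqref{eq1} as the
gradient flow of a convex energy $E$ and proved two general theorems about it.
The first one, \cite[Theorem 5.1]{GNRS}, describes the subdifferential of $E$. It
is used by Giga, \L asica and Rybka \cite{GLR} in their study of singular limits
involving \eqref{eq1}. The second one, \cite[Theorem 6.10 and Corollary
6.1]{GNRS}, is the main geometric result. It says that a facet with a smooth
minimal Cahn--Hoffman field moves together with the boundary layer if the mean
curvature $\kappa$ of $\pa\Omega$ exceeds $-1/\tau$. Our goal is to prove both
theorems by simpler means. No result of \cite{GNRS} is used in the proofs.

There are three usual ways to find the subdifferential of such an energy. One may
regularize the resolvent equation, pass to the limit and invoke Minty's theorem,
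as in \cite{GNRS}. One may treat the resolvent problem by Fenchel--Rockafellar
duality, as G\'orny and Maz\'on \cite{GM} do for Neumann and Dirichlet data.
Finally, one may use the homogeneity of the energy and identify its polar by
convex conjugation, see \cite{ACM,BH,GKL}. From the last method we keep only the
use of homogeneity. We then represent a functional dominated by
$\|\nabla\varphi\|_{L^1}$ by a bounded field. This Hahn--Banach device is
classical in the study of the equation $\di z=f$, see \cite{BB,PT}. The point here
is that the boundary term of $E$ vanishes on the pairs
$(\varphi,\varphi|_\Gamma)$, so the device yields the divergence and the normal
trace of $z$ at once. Neither approximation, nor the resolvent, nor lower
semi-continuity is needed.

The only earlier proof of the curvature criterion that we know is the one in
\cite{GNRS}. There the field is shrunk in a thin layer around $\{z\cdot\nu=1\}$
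and the functional is expanded in the width of the layer. This gives the threshold
$1/2-1/\tau$. A second variation of the field equates the two velocities, and a
rescaling of the domain lowers the threshold to $-1/\tau$. We use instead the
Euler--Lagrange inequality alone. It shows that $\nabla\di z$ points along $z$,
and that $z\cdot\nu$ is the truncation of $-\tau\di z$ to $[-1,1]$. If
$z\cdot\nu=1$ at a point where $\kappa>-1/\tau$, these two facts contradict each
other along a short boundary curve. The link between a minimal field and the level
sets of its divergence is known from the work of Bellettini, Novaga and Paolini
\cite{BNP} on crystalline facets. Comparing $\di z$ with the curvature where $z$
equals the normal is familiar from the theory of calibrable sets, see \cite{BCN}.

The paper is arranged as follows. Section \ref{sprel} lists the standard facts we
use. Section \ref{senergy} treats the energy and its subdifferential. The
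curvature criterion is stated in Section \ref{scoh} and proved in Subsections
\ref{ssvar} and \ref{ssreg} at interior points of the contact set. The edge of
this set, which may be very rough and is not discussed separately in \cite{GNRS},
is handled in Subsection \ref{ssedge}. The examples in Section \ref{sex} show that
the threshold is optimal and that two overly literal readings of the criterion are
false. Numbered references to \cite{GNRS} are to its arXiv version.

\section{Preliminaries}\label{sprel}

Throughout, $\Omega$ is a bounded Lipschitz domain and $\Gamma\subset\pa\Omega$ is
a Borel set. On boundaries, ``a.e.'' refers to $\cH$. We write $\Sgn$ for the
subdifferential of the Euclidean norm in any dimension, and $B_r(x)$ for an open
ball.

\paragraph{Functions of bounded variation (cf.\ \cite{AFP}).}
For $u\in BV(\Omega)$, the trace is $\gamma u$ and the density of the absolutely
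continuous part of $Du$ is $\nabla u$. The total variation on an open set is lower
semi-continuous in $L^1$. By \cite{Gag}, each $v\in L^1(\pa\Omega)$ is the trace
of some $g\in W^{1,1}(\bR^N\setminus\bar\Omega)$. If $\tilde u$ is the extension
of $u$ by $g$ and $O\supset\Omega$ is open, then by \cite[Corollary 3.89]{AFP}
\begin{equation}\label{glue}
\int_O|D\tilde u|=\int_\Omega|Du|+\int_{O\cap\pa\Omega}|\gamma u-v|\,d\cH
+\int_{O\setminus\bar\Omega}|\nabla g|\,dx .
\end{equation}

\paragraph{Fields with square integrable divergence (cf.\ \cite{Anz}).}
Let $X_2(\Omega)$ be the space of all $z\in L^\infty(\Omega,\bR^N)$ with
$\di z\in L^2(\Omega)$. Such a field has a normal trace
$[z\cdot\nu]\in L^\infty(\pa\Omega)$, bounded by $\|z\|_\infty$. It equals
$z\cdot\nu$ wherever $z$ is $C^1$ up to the boundary. For
$u\in BV(\Omega)\cap L^2(\Omega)$ there is a measure $(z,Du)$ with
$|(z,Du)|\le\|z\|_\infty|Du|$, whose absolutely continuous part is
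$z\cdot\nabla u\,dx$, and Green's formula holds:
\begin{equation}\label{green}
\int_\Omega(z,Du)+\int_\Omega u\di z\,dx=\int_{\pa\Omega}[z\cdot\nu]\,\gamma u\,d\cH .
\end{equation}
The same is true on any bounded open set with Lipschitz boundary.

\section{The energy and its subdifferential}\label{senergy}

We equip $H=L^2(\Omega)\times L^2(\Gamma)$ with the inner product
\[
((u_1,v_1),(u_2,v_2))_\tau=\int_\Omega u_1u_2\,dx+\tau\int_\Gamma v_1v_2\,d\cH ,
\]
and write $\pa_\tau$ for the corresponding subdifferential. The energy is
\[
E(u,v)=\int_\Omega|Du|+\int_\Gamma|\gamma u-v|\,d\cH
\]
if $u\in BV(\Omega)$, and $E(u,v)=+\infty$ otherwise. It is proper, convex and
positively one-homogeneous.

\subsection{Lower semi-continuity}

The next fact is not used later. We include it because it makes the general theory
\cite{Brezis} applicable to the gradient flow of $E$. As in \cite{GNRS}, the proof
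rests on the extension device of Giaquinta, Modica and Sou\v cek \cite{GMS}.

\begin{prop}
The functional $E$ is lower semi-continuous on $H$.
\end{prop}

\begin{proof}
Let $(u_n,v_n)\to(u,v)$ with bounded energy, so that $u\in BV(\Omega)$. Truncating
both components at the levels $\pm k$ does not increase $E$, and $E(u,v)$ is the
limit of its truncated values as $k\to\infty$. So we may assume $|u_n|\le k$. As
$v_n\to v$ in $L^1(\Gamma)$, we may also assume $v_n=v$. Put $v=0$ on
$\pa\Omega\setminus\Gamma$ and take a bounded open $O\supset\Omega\cup\Gamma$ with
$\cH((O\cap\pa\Omega)\setminus\Gamma)<\varepsilon$. Formula \eqref{glue} and the
lower semi-continuity of the total variation on $O$ give
$E(u,v)\le\liminf E(u_n,v)+k\varepsilon$. Let $\varepsilon\to0$.
\end{proof}

\subsection{Description of the subdifferential}

For $\tau=1$ the following is \cite[Theorem 5.1]{GNRS}.

\begin{thm}[Subdifferential]\label{thmsub}
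For $(u,v),(\xi,\zeta)\in H$ the following are equivalent.
\begin{itemize}
\item[(A)] $(\xi,\zeta)\in\pa_\tau E(u,v)$.
\item[(B)] $u\in BV(\Omega)$ and there is $z\in X_2(\Omega)$ such that
\begin{itemize}
\item[(b1)] $(z,Du)=|Du|$ as measures, and $z\in\Sgn(\nabla u)$ a.e.\ in $\Omega$;
\item[(b2)] $-[z\cdot\nu]\in\Sgn(\gamma u-v)$ a.e.\ on $\Gamma$, and
$[z\cdot\nu]=0$ a.e.\ on $\pa\Omega\setminus\Gamma$;
\item[(b3)] $\xi=-\di z$ in $\Omega$, and $\tau\zeta=[z\cdot\nu]$ on $\Gamma$.
\end{itemize}
\end{itemize}
\end{thm}

\begin{proof}
Write $p=(\xi,\zeta)$. Testing the subgradient inequality with $0$ and $2(u,v)$
shows that (A) is equivalent to
\begin{equation}\label{hom}
(p,W)_\tau\le E(W)\quad\hbox{for all }W\in H,\quad\hbox{with equality for }W=(u,v).
\end{equation}
Say that $z\in X_2(\Omega)$ \emph{represents} $p$ if $\|z\|_\infty\le1$,
$[z\cdot\nu]=0$ off $\Gamma$ and (b3) holds. For such $z$ and any
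$W=(\varphi,\psi)$ of finite energy, \eqref{green} gives
\[
E(W)-(p,W)_\tau=\int_\Omega\bigl(|D\varphi|-(z,D\varphi)\bigr)
+\int_\Gamma\bigl(|\gamma\varphi-\psi|+[z\cdot\nu](\gamma\varphi-\psi)\bigr)\,d\cH .
\]
Both integrands are nonnegative. They vanish for $W=(u,v)$ exactly when (b1) and
(b2) hold; the inclusion in (b1) is the absolutely continuous part of
$(z,Du)=|Du|$. Hence (B) implies (A), and for the converse it suffices to find a
field representing $p$.

Apply \eqref{hom} to $W=\pm(\varphi|_\Omega,\varphi|_\Gamma)$ with
$\varphi\in C_c^\infty(\bR^N)$. This gives
\[
|\ell(\varphi)|\le\int_\Omega|\nabla\varphi|\,dx,\qquad\hbox{where}\quad
\ell(\varphi):=\int_\Omega\xi\varphi\,dx+\tau\int_\Gamma\zeta\varphi\,d\cH .
\]
So $\nabla\varphi\mapsto\ell(\varphi)$ is a well-defined linear functional of norm
at most one on a subspace of $L^1(\Omega,\bR^N)$. By the Hahn--Banach theorem
there is $z$ with $\|z\|_\infty\le1$ and
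$\int_\Omega z\cdot\nabla\varphi\,dx=\ell(\varphi)$ for all $\varphi$. Taking
$\varphi\in C_c^\infty(\Omega)$, we get $-\di z=\xi$. For general $\varphi$,
formula \eqref{green} now yields
$\int_{\pa\Omega}[z\cdot\nu]\varphi\,d\cH=\tau\int_\Gamma\zeta\varphi\,d\cH$.
Thus $z$ represents $p$.
\end{proof}

\section{Coherence of facets}\label{scoh}

We recall the setting of \cite[Section 6]{GNRS}. The set $\Gamma$ is now closed. A
\emph{facet} consists of a set $F\subset\bar\Omega$, the closure of an open set
with Lipschitz boundary, and a continuous function
$\chi:\Omega\setminus F\to\{\pm1\}$. The outer normal $\nu_F$ of $F$ equals $\nu$
a.e.\ on $\pa F\cap\pa\Omega$. The \emph{contact set} is
$\Gamma_F=\pa F\cap\Gamma$. The convex set $CH$ of \emph{Cahn--Hoffman fields}
consists of all $z\in X_2(F)$ with
\[
\|z\|_\infty\le1,\qquad [z\cdot\nu_F]=\gamma\chi\ \hbox{ on }\pa F\cap\Omega,\qquad
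[z\cdot\nu_F]=0\ \hbox{ on }(\pa F\cap\pa\Omega)\setminus\Gamma ,
\]
where $\gamma\chi=\pm1$ is the trace from outside $F$. If $z\in CH$ minimizes
\[
I_\tau(z)=\int_F|\di z|^2\,dx+\frac1\tau\int_{\Gamma_F}[z\cdot\nu]^2\,d\cH ,
\]
then $\di z$ is the velocity of the facet and $-[z\cdot\nu]/\tau$ is that of the
boundary layer. By strict convexity they do not depend on the minimizer. The facet
is \emph{calibrable} if both are constant.

Let $G$ be the support of the restriction of $\cH$ to $\Gamma_F$. It is a closed
subset of $\Gamma_F$ of full measure. It equals $\Gamma_F$ if, for instance,
$\Gamma_F$ is the closure of its interior in $\pa\Omega$. By $\kappa$ we denote
the sum of the principal curvatures of $\pa\Omega$, positive for a ball.

\begin{thm}[Coherence]\label{thmcoh}
Let $\pa\Omega$ be of class $C^2$ near $\Gamma$. Let $z$ minimize $I_\tau$ in
$CH$, and suppose that $z$ extends as a $C^2$ field to an open neighborhood $U$ of
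$\Gamma_F$. Then, at every point of $G$ where $\kappa>-1/\tau$,
\[
\hbox{(i)}\quad|z\cdot\nu|<1,\qquad\qquad\hbox{(ii)}\quad\tau\di z+z\cdot\nu=0 .
\]
\end{thm}

\begin{remark}\label{remread}
This contains \cite[Theorem 6.10 and Corollary 6.1]{GNRS}, where
$\inf_{\Gamma_F}\kappa>-1/\tau$ is assumed. Two points in the wording used there
need care.

First, (i) and (ii) are asserted there on $\Gamma_F$. We obtain them a.e.\ on
$\Gamma_F$, and in fact everywhere on $G$. On the null set $\Gamma_F\setminus G$
they can fail, see Subsection \ref{ssball}.

Second, (ii) is rephrased there as $(\tau,\Gamma)$-coherence. In \cite[Definition
6.3]{GNRS} this means $\tau\lambda_z+\mu_z=0$, where $\lambda_z$ is the mean of
$\di z$ over $F$ and $\mu_z$ is the mean of $z\cdot\nu$ over $\Gamma_F$. Averaging
(ii) gives this identity whenever $\di z$ is constant, in particular for
calibrable facets. In general the identity is false, see Subsection
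\ref{sschannel}.
\end{remark}

From now on the hypotheses of Theorem \ref{thmcoh} are in force and $w=\di z$, so
$w\in C^1(U)$. After shrinking $U$, the signed distance $d$ to $\pa\Omega$,
positive in $\Omega$, is $C^2$ in $U$. We extend the normal by $\nu=-\nabla d$.
Then $|\nu|=1$ in $U$ and $\di\nu=\kappa$ on $\pa\Omega\cap U$, see \cite[Section
14.6]{GT}.

We call $x\in\Gamma_F$ \emph{regular} if $F$ coincides with $\bar\Omega$ near $x$
and $\Gamma$ coincides with $\pa\Omega$ near $x$. Regular points belong to $G$ and
form an open subset of $\pa\Omega$. Subsections \ref{ssvar} and \ref{ssreg} are a
complete proof at these points.

\subsection{The first variation}\label{ssvar}

\begin{lem}\label{lemvar}
We have
\begin{align}
\nabla w&=|\nabla w|\,z &&\hbox{in }F\cap U,\label{ELa}\\
z\cdot\nu&=\max\{-1,\min\{1,-\tau w\}\} &&\hbox{on }G.\label{ELb}
\end{align}
\end{lem}

\begin{proof}[Proof of \eqref{ELa}, and of \eqref{ELb} at regular points]
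Let $h$ have compact support in $U$ and let $z+h\in CH$. Then $[h\cdot\nu_F]=0$
off $\Gamma_F$, and the derivative of $I_\tau(z+sh)$ at $s=0$ is nonnegative. By
Green's formula this means
\begin{equation}\label{VI}
\int_{\Gamma_F}\Bigl(w+\frac{z\cdot\nu}\tau\Bigr)[h\cdot\nu]\,d\cH
\ \ge\ \int_F h\cdot\nabla w\,dx .
\end{equation}
Fix $x\in F\cap U$ and a vector $a$ with $|a|<1$, and put $e=a-z(x)$. For small
$r$ we have $|z+e|\le1$ in $B_r(x)$. By convexity, $|z+te|\le1$ in $F\cap B_r(x)$
for all $t\in[0,1]$. Take $\eta_r\in C^1_c(B_r(x))$ with $0\le\eta_r\le1$ and
$\eta_r=1$ on $B_{r/2}(x)$. If $x$ is an interior point of $F$ or a regular point,
then $h=\eta_re$ is allowed in \eqref{VI}.

At an interior point the left side vanishes, and letting $r\to0$ gives
$(a-z)\cdot\nabla w\le0$ at $x$. Since $a$ is arbitrary,
$|\nabla w|\le z\cdot\nabla w$. As $|z|\le1$, this is \eqref{ELa}, which extends
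to $F\cap U$ by continuity.

At a regular point the right side is $O(r^N)$, while
$\int_{\Gamma_F}\eta_r\,d\cH\ge c_0r^{N-1}$ with $c_0>0$. Hence
\begin{equation}\label{proj}
(\tau w+z\cdot\nu)\,(a\cdot\nu-z\cdot\nu)\ge0\quad\hbox{at }x .
\end{equation}
Since $a\cdot\nu$ ranges over $(-1,1)$, this says that $z\cdot\nu$ is the point of
$[-1,1]$ nearest to $-\tau w$.
\end{proof}

\subsection{The proof at regular points}\label{ssreg}

Let $x_0$ be a regular point with $\kappa(x_0)>-1/\tau$. By \eqref{ELb}, both (i)
and (ii) follow once we show $|\tau w(x_0)|<1$. Suppose this fails. Replacing
$(z,\chi)$ by $(-z,-\chi)$ if necessary, we have $\tau w(x_0)\le-1$. Then
\eqref{ELb} and $|z|\le1$ give $z(x_0)=\nu(x_0)=:n$. Let $M$ be the derivative of
$z-\nu$ at $x_0$.

\medskip\noindent{\it Step 1: there is $\sigma\perp n$ with
$\sigma\cdot M\sigma<0$.}
The function $|z|^2$ attains its maximum over $F$ at $x_0$, and $x_0-sn\in F$ for
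small $s>0$. Therefore
\[
n\cdot Mn=\tfrac12\,\pa_n\bigl(|z|^2-|\nu|^2\bigr)(x_0)\ge0,
\qquad\hbox{whereas}\qquad \tr M=w(x_0)-\kappa(x_0)<0 .
\]
For $N=1$ this is already absurd. For $N\ge2$ it gives the vector $\sigma$.

\medskip\noindent{\it Step 2: the contradiction.}
Take a $C^1$ curve $c$ in $\pa\Omega$ with $c(0)=x_0$ and $c'(0)=\sigma$. For
small $s$ it lies in $G$. Along $c$ we have $\nu\cdot c'=0$, so
\begin{equation}\label{neg}
z\cdot c'=(z-\nu)\cdot c'=s\,\sigma\cdot M\sigma+o(s)<0\qquad\hbox{for small }s>0 .
\end{equation}
By \eqref{ELa}, $(w\circ c)'=|\nabla w|\,z\cdot c'\le0$, so $\tau w\le-1$ along
$c$. By \eqref{ELb}, $z=\nu$ along $c$. This contradicts \eqref{neg}. \qed

\subsection{The remaining points of the contact set}\label{ssedge}

We assume nothing about the closed set $\Gamma_F$; it may even be nowhere dense.
The argument is unchanged, except that the test field and the curve must be chosen
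with more care. For $N=1$ all points of $\Gamma_F$ are regular, so let $N\ge2$.

\begin{proof}[Proof of \eqref{ELb} on all of $G$]
Put $S=\pa F\setminus\Gamma_F$. By the density theorem \cite[Section 2.9]{AFP},
a.e.\ $x\in\Gamma_F$ satisfies $\cH(S\cap B_r(x))=o(r^{N-1})$. Such points are
dense in $G$, so by continuity it suffices to prove \eqref{proj} at them. Let $a$,
$e$, $\eta_r$ be as before. We may assume $e\cdot\nu(x)\ne0$, as otherwise
\eqref{proj} is trivial.

Let $\theta$ be the characteristic function of the union of all lines parallel to
$e$ that miss $S\cap B_r(x)$, and let $h=\eta_r\theta e$. The identity
\[
\int_F\theta\,e\cdot\nabla\varphi\,dx=\int_{\pa F}\theta\varphi\,e\cdot\nu_F\,d\cH,
\qquad\varphi\in C^1_c(\bR^N),
\]
holds for smooth functions $\theta$ that are constant along $e$. Both sides
integrate $\theta$ against finite measures on $e^\perp$, so it also holds for our
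Borel function $\theta$. It follows that $\di h=\theta\,e\cdot\nabla\eta_r$ is
bounded and $[h\cdot\nu_F]=h\cdot\nu_F$, which vanishes on $S$. Thus $z+h\in CH$.

The orthogonal projection $\pi$ onto $e^\perp$ is bi-Lipschitz on $\pa\Omega$ near
$x$. Moreover, $\cH(\Gamma_F\cap B_{r/2}(x))$ is comparable to $r^{N-1}$, because
$\pa F$ is Lipschitz and $S$ has density zero at $x$. So, for small $r$ and some
$c_0>0$,
\[
\int_{\Gamma_F}\eta_r\theta\,d\cH\ge
\cH\bigl(\pi(\Gamma_F\cap B_{r/2}(x))\bigr)-\cH\bigl(\pi(S\cap B_r(x))\bigr)
\ge c_0r^{N-1}.
\]
As before, \eqref{VI} now gives \eqref{proj}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmcoh} on all of $G$]
As in Subsection \ref{ssreg}, suppose that $x_0\in G$, $\kappa(x_0)>-1/\tau$ and
$\tau w(x_0)\le-1$, so that $z(x_0)=\nu(x_0)=n$. Choose coordinates with $x_0=0$
and $n=e_N$. Since $z\cdot\nu>0$ near $0$, the set
$(\pa F\cap\pa\Omega)\setminus\Gamma$ is null near $0$. On $\pa F\cap\Omega$ we
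have $z\cdot\nu_F=\pm1$ and $|z|\le1$. So a.e.\ $x\in\pa F$ near $0$ satisfies one
of the conditions
\[
(\alpha)\quad x\in G\ \hbox{ and }\ \nu_F=\nu,\qquad\qquad
(\beta)\quad x\in\Omega\ \hbox{ and }\ \nu_F=\pm z .
\]
In both cases $\nu_F=\pm n+O(|x|)$. As $\pa F$ is Lipschitz, some fixed vector $b$
satisfies $\nu_F\cdot b\ge1$ a.e.\ near $0$, so only one sign occurs. It is the
plus sign, since $(\alpha)$ holds on a set of positive measure in every
neighborhood of $0$. Hence, near $0$, the characteristic function of $F$ is
nonincreasing in all directions close to $n$. Thus $F$ is locally a Lipschitz
subgraph $\{x_N\le f(x')\}$, with $f(0)=0$ and $\nabla f(x')=O(|x'|)$ a.e.

In particular $-sn\in F$ for small $s>0$. So Step 1 applies and gives an open set
of vectors $\sigma\perp n$ with $\sigma\cdot M\sigma<0$. Put
$c(s)=(s\sigma,f(s\sigma))$. By Fubini's theorem in polar coordinates we can choose
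$\sigma$ so that, for a.e.\ small $s>0$, the point $c(s)$ satisfies $(\alpha)$ or
$(\beta)$, $\nu_F\cdot c'=0$ and $c'(s)=\sigma+O(s)$. For these $s$,
\[
(z-\nu)\cdot c'=s\,\sigma\cdot M\sigma+o(s)<0 .
\]
So $(d\circ c)'=-\nu\cdot c'$ is zero in case $(\alpha)$, and equals
$(z-\nu)\cdot c'<0$ in case $(\beta)$. But $d\circ c$ is Lipschitz, nonnegative
and zero at $s=0$. Hence $(\alpha)$ holds for a.e.\ small $s$, and $c$ lies in the
closed set $G$. Step 2 now applies to the Lipschitz curve $c$, with \eqref{neg}
valid for a.e.\ $s$.
\end{proof}

\section{Explicit facets}\label{sex}

The conditions of Lemma \ref{lemvar} are also sufficient for minimality. Let
$z\in CH$ and $w=\di z\in W^{1,1}(F)\cap L^\infty(F)$. Suppose that \eqref{ELa}
holds a.e.\ in $F$ and \eqref{ELb} a.e.\ on $\Gamma_F$. If $z+h\in CH$, then the
integrand on the left of \eqref{VI} is nonnegative and the one on the right is
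nonpositive. So \eqref{VI} holds, and $z$ minimizes the convex functional
$I_\tau$. This applies to the three fields below.

\subsection{An annulus}

This example is taken from \cite[Section 8.2]{GNRS}. Let $N=2$,
$\Omega=\{r_0<|x|<R\}$ and $\Gamma=\{|x|=r_0\}$, so that $\kappa=-1/r_0$. If
$r_0<\tau$, choose $\rho\in(r_0,R)$ with $r_0+\rho<2\tau$. Let
$F=\{r_0\le|x|\le\rho\}$, $\chi=1$ and
\[
z=\frac{|x|^2+r_0\rho}{(r_0+\rho)|x|^2}\,x .
\]
Then $z\in CH$, $z\cdot\nu=-1$ on $\Gamma$ and $w=2/(r_0+\rho)>1/\tau$. The facet
is faster than the boundary layer, which detaches. Thus the threshold $-1/\tau$
cannot be lowered.

\subsection{A tangent ball}\label{ssball}

Let $N\ge2$, let $\Omega$ be a ball and $\Gamma=\pa\Omega$. Let
$F=\bar B_\rho(y)$ be a smaller ball touching $\Gamma$ from inside, and let
$\chi=1$. The field $z=(x-y)/\rho$ is a minimizer. At the only point of $\Gamma_F$
we have $\kappa>0$, $z\cdot\nu=1$ and $w=N/\rho$. So (i) and (ii) can fail outside
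$G$.

\subsection{A channel}\label{sschannel}

Let $\Omega\subset\bR^2$ be smooth, convex and equal to the strip $\{|x_2|<1\}$
for $|x_1|<4$. Let $\Gamma=[-2,-1]\times\{1\}$. Let $F$ be the union of the
rectangle $[-3,0]\times[-1,1]$ and the half-disc $\{|x|\le1,\ x_1\ge0\}$, with
$\chi=-1$ to its left and $\chi=1$ to its right. On the rectangle put $z=(1,0)$,
so that $w=0$. On the half-disc, in the complex notation $x=x_1+ix_2$, put
\[
z=\frac{1+x^2}{|1+x^2|},\qquad\hbox{so that}\qquad
w=\frac{2x_1}{|1+x^2|},\qquad\nabla w=\frac{2(1-|x|^2)}{|1+x^2|^2}\,z .
\]
Both $z$ and $w$ are continuous across $x_1=0$, and $z=x=\nu_F$ on the semicircle.
Also $0\le w\le1$, and $|\nabla w|\le2/|1+x^2|$ is integrable. So $z$ is a
minimizer. It is constant near $\Gamma_F=\Gamma$, where $\kappa=0$, and (i) and
(ii) hold with $w=z\cdot\nu=0$. However, $\int_Fw\,dx=\pi-2$, so
$\tau\lambda_z+\mu_z>0$. Thus the hypotheses of Theorem \ref{thmcoh} imply neither
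calibrability nor the identity for the means in Remark \ref{remread}, even for a
convex facet.

\end{document}
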